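\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\st}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[A Leonard theorem in arbitrary genus]{A Leonard theorem for the higher rank Askey-Wilson algebra and its analogs of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leonard's theorem shows that in one variable the tridiagonal relations single out the Askey-Wilson operator. Here the corresponding problem is solved in $d\geq5$ variables, for $q$ not a root of unity. All nondegenerate $q$-difference operators with rational coefficients are determined which satisfy the tridiagonal relations with each of the coordinates $z_i+z_i^{-1}$. It is shown that the relations force the existence of a surface. The coordinates form a pants decomposition of this surface, and the operator comes from a simple closed curve in its Kauffman bracket skein algebra. Every genus occurs, and genus zero yields the higher rank Askey-Wilson algebra. The same holds for $d=2$, and for $d=3,4$ outside four explicit configurations.
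\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two elements $A$ and $A^*$ of an algebra satisfy the tridiagonal relations \cite{T} of Askey-Wilson type if
\begin{equation}\label{TD}
\begin{aligned}
{}[A,\,A^2A^*-\beta AA^*A+A^*A^2+(q-q^{-1})^2A^*]&=0,\\
[A^*,\,A^{*2}A-\beta A^*AA^*+AA^{*2}+(q-q^{-1})^2A]&=0,
\end{aligned}
\end{equation}
with $\beta=q+q^{-1}$. They express that each element acts tridiagonally on the eigenspaces of the other. When these eigenspaces are one-dimensional, the solutions are given by the Askey-Wilson operator and its truncations. This is the generic case of the theorems of Leonard \cite{Le} and of Gr\"unbaum and Haine \cite{GH}. The Askey-Wilson algebra $AW(3)$ is therefore not just one construction among many: it is forced by tridiagonality.

A higher rank Askey-Wilson algebra $AW(n)$ was constructed by De Bie, De Clercq and van de Vijver \cite{DDV} from intermediate Casimir elements $\Lambda_A$, $A\subseteq[n]=\{1,\dots,n\}$. It contains the commuting elements $\Lambda_{[2]},\dots,\Lambda_{[n-1]}$, and by \cite[Theorem 1]{DDV} each of them satisfies \eqref{TD} with the single element $\Lambda_{\{2,\dots,n\}}$. This structure lies behind Iliev's difference operators \cite{I} for the multivariate Askey-Wilson polynomials, see \cite{BM,DD}. The relations and braid group automorphisms of $AW(n)$ were studied in \cite{CFPR}, and Cooke and Lacabanne \cite{CL} identified $AW(n)$ with the skein algebra of a sphere with $n+1$ holes.

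Our aim is to prove a converse to these constructions. We fix the commuting coordinates $x_i=z_i+z_i^{-1}$, $i\in[d]$, and look for all $q$-difference operators $L$ with rational coefficients which satisfy \eqref{TD} with every $x_i$. We only require that certain extreme coefficients of $L$ do not vanish. No orthogonality, reflection symmetry or polynomial eigenfunctions are assumed.

The answer is given in Theorem \ref{main}. For $d\geq5$, the coefficients of $L$ determine a surface with a pants decomposition $\alpha_1,\dots,\alpha_d$. Up to gauge and signs, $x_i$ is the operator of $\alpha_i$, and $L$ is the operator of a simple closed curve meeting every $\alpha_i$ twice. The only other solutions are $\gamma^2-2$, for a curve $\gamma$ meeting every $\alpha_i$ once. Thus tridiagonality forces $AW(d+2)$ together with its analogs of higher genus, and nothing else. For $d=3,4$ the proof leaves four exceptional configurations, which we list but do not resolve.

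A higher rank version of Leonard's theorem has been asked for in several forms \cite{I,IT,BKZZ}. Iliev and Xu \cite{IX} classified second order difference operators with orthogonal polynomial eigenfunctions on linear lattices, and Leonard pairs with shifts of type $A_2$ are studied in \cite{IT,CZ}. Those settings do not contain the operators coming from $AW(n)$, which involve $3^d$ shifts on a $q$-quadratic lattice. The fact that curves act by difference operators is known \cite{MP,DS,AKS}. What is new here is the reconstruction of the surface from \eqref{TD}. Two steps in our proof have well-known models. Lemma \ref{normal} follows the proof of the Ore--Sato theorem on hypergeometric terms. The count in Proposition \ref{pants} parallels the description of conformal $SU(2)$ gauge theories by trivalent graphs \cite{G,BT}.

In Section \ref{S2} we introduce the operators and state the theorem. In Section \ref{S3} we show that the extreme coefficients of any solution factor into binomials, whose zero sets we call walls. In Section \ref{S4} the walls are assembled into pairs of pants, the theorem is proven, and the case of $AW(n)$ is singled out. The formulas for curve operators are recalled in Appendix A.

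\section{The skein algebra approach}\label{S2}

Let $d\geq2$ and let $q=Q^2$ be a non-zero complex number which is not a root of unity. We fix $Q^{1/2}$ and write
\[
\kappa=Q+Q^{-1},\qquad \{u\}=u-u^{-1},\qquad \st{u}{n}=\prod_{k=0}^{n-1}(1-Q^{n-1-2k}u).
\]

\subsection{Leonard operators}
Let $K=\C(z_1,\dots,z_d)$, let $T_i$ be the shift $z_i\mapsto qz_i$, and let $\cD=\bigoplus_{\lambda\in\Z^d}KT^\lambda$. We put $v=(1,\dots,1)$ and $\tau=T^v$, and we order $\Z^d$ coordinatewise. The vectors $\sigma\in\{\pm1\}^d$ are called \emph{corners}.

\begin{definition}
A \emph{Leonard operator} is an element $L=\sum_\varepsilon c_\varepsilon T^\varepsilon$ of $\cD$ such that $(x_i,L)$ satisfies \eqref{TD} for every $i\in[d]$. It is \emph{nondegenerate} if $c_\sigma\neq0$ for all corners $\sigma$ and $c_{v-e_i}\neq0$ for all $i$.
\end{definition}

The first relation in \eqref{TD} says that only $\varepsilon\in\{-1,0,1\}^d$ occur. The second one reads
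\begin{equation}\label{rel}
\cS_i(L,L,L)+\{q\}^2[L,x_i]=0,
\end{equation}
where
\[
\cS_i(U,V,W)=UVWx_i-(\beta+1)UVx_iW+(\beta+1)Ux_iVW-x_iUVW.
\]

These relations are preserved by $L\mapsto-L$, by $z_i\mapsto-z_i$, and by the reflections $r_i:(z_i,T_i)\mapsto(z_i^{-1},T_i^{-1})$. They are also preserved by \emph{gauge transformations}. These are the products of automorphisms $T^\lambda\mapsto u_\lambda T^\lambda$ with
\begin{equation}\label{gauge}
u_\lambda=t^\lambda(Q^\lambda z)^{B\lambda},\qquad u_\lambda=T^\lambda(f)/f\qquad\text{or}\qquad u_\lambda=(az^\omega;q)_{\omega\cdot\lambda}^{\pm1}.
\end{equation}
Here $t\in(\C^*)^d$, $B$ is a symmetric integer matrix, $f\in K^*$, $a\in\C^*$ and $\omega\in\Z^d$ is primitive.

We often write $c_\varepsilon$ as a function of the \emph{midpoint} $y=Q^\varepsilon z$ of the step. With this convention, the product
\[
\Pi_\sigma(y)=c_\sigma(y)c_{-\sigma}(y)
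\]
is gauge invariant. A \emph{wall} is a hypersurface $y^\omega=a$ with $\omega$ primitive and $a\in\C^*$. It is a \emph{coordinate wall} if $\omega=\pm e_i$. We denote by $\psi_0$ the multiset of walls which contains, for every $i$, the walls $y_i=\pm1$ twice and the walls $y_i=\pm Q^{\pm1}$ once.

\subsection{Curve operators}
A \emph{marked surface} is a compact connected oriented surface $\Sigma$ with a pants decomposition $\alpha_1,\dots,\alpha_d$ and a parameter $t\in\C^*$ for each boundary component. We label $\alpha_i$ by $y_i$, and a boundary component by its parameter. A pair of pants with labels $u_1,u_2,u_3$ defines the four walls
\begin{equation}\label{pw}
u_1u_2^{\pm1}u_3^{\pm1}=1.
\end{equation}
A closed surface may also be declared \emph{twisted}. The right-hand side of \eqref{pw} is then replaced by $-1$ for one pair of pants. The multiset of all these walls is denoted by $\psi_\Sigma$.

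The Kauffman bracket skein algebra of $\Sigma$, with parameter $Q^{1/2}$, acts by operators $\sum c_\lambda T^\lambda$ with $\lambda\in\frac12\Z^d$ and $c_\lambda\in K'=\C(z_1^{1/2},\dots,z_d^{1/2})$. In the twisted case one uses the skein algebra of $\Sigma$ with a disc removed. We use the same letter for a multicurve and its operator. The following properties come from the fusion rules and are derived in Appendix A.

\begin{proposition}\label{curves}
The curve $\alpha_i$ acts as $-x_i$. Let $\Gamma$ be a multicurve which meets $\alpha_i$ minimally, in $m_i$ points.
\begin{enumerate}[(a)]
\item Only $\lambda\in\frac12m+\Z^d$ with $|\lambda_i|\leq\frac12m_i$ occur in $\Gamma$. If $m_i=0$, no coefficient has a pole along a hyperplane $z_i=\mathrm{const}$.
\item If $m=2v$, then $\Gamma\in\cD$ and all $c_\sigma$ are non-zero. The zeros and poles of $c_v$ lie on hyperplanes $z_i=\mathrm{const}$, and up to a monomial
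\[
\Pi_v=\prod_{H:\,y^\omega=a}\st{y^\omega/a}{|\omega\cdot v|}^{\,\psi_\Sigma(H)-\psi_0(H)}.
\]
\end{enumerate}
\end{proposition}

Suppose that a multicurve $\Gamma$ meets a simple closed curve $\gamma$ in $m\in\{1,2\}$ points. Let $\Gamma^\pm$ be obtained by twisting $\Gamma$ along $\gamma$ by $\pm1/m$ turns. Resolving the crossings gives
\begin{equation}\label{skein}
\gamma\Gamma=Q^{m/2}\Gamma^++Q^{-m/2}\Gamma^-+\delta,\qquad
\Gamma\gamma=Q^{-m/2}\Gamma^++Q^{m/2}\Gamma^-+\delta,
\end{equation}
where $\delta$ is a combination of links disjoint from $\gamma$, and $\delta=0$ if $m=1$. Let $\ell$ and $r$ denote left and right multiplication by $\gamma$. By \eqref{skein}, the element
\begin{equation}\label{quad}
\big(\ell^2-(Q^m+Q^{-m})\ell r+r^2+\{Q^m\}^2\big)\Gamma
\end{equation}
vanishes if $m=1$ and commutes with $\gamma$ if $m=2$.

Take $\Gamma=\alpha_i$. We find that a curve $\gamma$ meeting every $\alpha_i$ twice is a Leonard operator. If $\gamma$ meets every $\alpha_i$ once, then $\gamma^2-2$ is a Leonard operator. Indeed, the polynomial in $\ell^2-2$ and $r^2-2$ which expresses \eqref{rel} is divisible by the polynomial in \eqref{quad} with $m=1$. Our main result states that there are no other examples.

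\begin{theorem}\label{main}
Let $L$ be a nondegenerate Leonard operator, with $d=2$ or $d\geq5$. Then there is a marked surface $\Sigma$ such that, after a gauge transformation and sign changes of $L$ and the $z_i$, one of the following holds:
\begin{enumerate}[(i)]
\item $L=\gamma$, for a simple closed curve $\gamma$ meeting every $\alpha_i$ twice;
\item $L=\gamma^2-2$, where $\Sigma$ is a torus with $d$ holes and $\gamma$ meets every $\alpha_i$ once.
\end{enumerate}
The same holds for $d=3,4$, unless the walls of $L$ form one of the four exceptional systems of Proposition \ref{pants}. Conversely, all operators in (i) and (ii) are Leonard operators. For $d\neq3$ and generic boundary parameters they are nondegenerate.
\end{theorem}

\section{The walls of a Leonard operator}\label{S3}

In this section $L$ is a Leonard operator whose corner coefficients are non-zero. We write $X_\varepsilon=c_\varepsilon T^\varepsilon$ and $X=X_v$. A \emph{divisor} is an irreducible hypersurface in $(\C^*)^d$, and an \emph{$i$-plane} is a divisor $z_i=\mathrm{const}$. The fixed field $K^\tau$ consists of the functions which are homogeneous of degree zero. The divisors fixed by $\tau$ are called \emph{cones}. All other divisors have infinite $\tau$-orbits.

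\subsection{The recurrence at a corner}
Let $\varepsilon\leq v$ with $\varepsilon_i\neq1$. Put $h=y_i+y_i^{-1}$ with $y_i=Q^{\varepsilon_i}z_i$, and $h_k=\tau^k(h)$. Consider the coefficient of $T^{2v+\varepsilon}$ in \eqref{rel}. The three terms containing $Y=X_\varepsilon$ add up to a non-zero constant times
\[
E_i(Y)=(h_3-h_2)X^2Y-(h_2-h_0)XYX+(h_0-h_{-1})YX^2.
\]
All other terms contain only $X_{\varepsilon'}$ with $\varepsilon'>\varepsilon$. We refer to this equation as \emph{the recurrence}.

\begin{lemma}\label{ricc}
If $Y=cT^\varepsilon\neq0$ and $E_i(Y)=0$, then
\[
XY=\frac{\tau(g)}{g}\,YX,\qquad g=\frac{a+bh}{h^2-\kappa^2},\qquad a,b\in K^\tau.
\]
No $Y\neq0$ satisfies $E_i(Y)=E_j(Y)=0$ with $i\neq j$ and $\varepsilon_i,\varepsilon_j\neq1$. The same holds over $K'$.
\end{lemma}
\begin{proof}
Let $\Delta=(h_1-h_0)(h_0-h_{-1})=\{Q\}^2(h^2-\kappa^2)$ and define the function $R$ by $XY=R\,\Delta\,\tau(\Delta)^{-1}YX$. With $p=(R-1)/(h_1-h_0)$, the equation becomes $R\,\tau(p)=p$. If $p=0$, then $R=1$. Otherwise $\tau(1/p)=R/p=1/p+h_1-h_0$. Hence $1/p=a+h$ with $a\in K^\tau$, and $R=\tau(a+h)/(a+h)$.

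For two indices, the corresponding functions $g$ would agree up to a factor in $K^\tau$. This is impossible, since the first has a pole along an $i$-plane and the second has none.
\end{proof}

Descending induction on $\varepsilon$ now gives the following.

\begin{corollary}\label{unique}
A formal series $\sum_{\varepsilon\in v-\N^d}c_\varepsilon T^\varepsilon$ over $K'$ with $c_v\neq0$ which satisfies \eqref{rel} for all $i$ is determined by its coefficients on the $d$ lines $v-\N e_i$.
\end{corollary}

\begin{lemma}\label{reg}
Let $O$ be a $\Z^d$-orbit of divisors which are not cones, and suppose that $c_v$ has no zeros or poles on $O$. Then $c_\varepsilon$ has no poles on $O$, unless $O$ consists of $j$-planes with $\varepsilon_j\neq1$.
\end{lemma}
\begin{proof}
We use descending induction on $\varepsilon$, and choose $i$ with $\varepsilon_i\neq1$. By the recurrence, $E_i(X_\varepsilon)$ is regular on $O$. If $c_\varepsilon$ had poles on $O$, an extreme pole in a $\tau$-orbit would occur only in the term $(h_3-h_2)X^2X_\varepsilon$, and could not cancel.
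\end{proof}

A gauge transformation with $\omega=e_i$ removes all zeros and poles of a given corner coefficient on the $i$-planes. Applying Lemma \ref{reg} at each corner, we obtain:
\begin{equation}\label{same}
\text{\parbox{0.8\textwidth}{along an $i$-plane, all $c_\sigma$ with the same $\sigma_i$ have the same order, and every $c_\varepsilon$ with $\varepsilon_i=\sigma_i$ has at least this order.}}
\end{equation}

\begin{lemma}\label{normal}
If $L$ is nondegenerate, there is a gauge in which $c_v=1$. In this gauge, as $s\to0$ or $s\to\infty$, one has $c_{-v}(sz)\to1$, and $c_\varepsilon(sz)\to0$ for $\varepsilon\neq\pm v$.
\end{lemma}
\begin{proof}
Lemma \ref{ricc} with $\varepsilon=v-e_i$ gives $T^\varepsilon(c_v)/c_v=\tau(n)/n$, where $n=c_\varepsilon/g$. Consider the sum of the orders of $c_v$ over a $\tau$-orbit of divisors. By this identity, the sum does not change when the orbit is shifted by any $T_i$.

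Suppose that the sum is non-zero for the orbit of $f=0$. Then the $\Z^d$-orbit of this divisor consists of finitely many $\tau$-orbits, so its stabilizer and $v$ generate a subgroup of finite index. The stabilizer is orthogonal to all differences of exponents of $f$. Hence the divisor has the form $z^\omega=a$ with $\omega\cdot v\neq0$, and the third type in \eqref{gauge} can be used to make the sums vanish. Once all sums vanish, $c_v$ is a monomial times some $\tau(f)/f$. The other two types then give $c_v=1$.

If $c_\varepsilon(sz)$ has degree $k$ at $s=\infty$, then the coefficient of $s^{k+1}$ in $E_i(X_\varepsilon)$ is a non-zero multiple of $(q^{k+1}-1)(q^{k+2}-1)$. For $\varepsilon\neq-v$, the other terms in the recurrence are $O(s^{-1})$ by induction. Hence $k\leq-1$. For $\varepsilon=-v$ there is the additional term $\{q\}^2(\tau(x_i)-x_i)$, and comparing leading coefficients gives the limit $1$. The case $s\to0$ is symmetric.
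\end{proof}

\subsection{Residues}

\begin{lemma}\label{edge}
Let $c_v=1$ and fix $i$. There are $\rho_\pm,a,b\in K^\tau$ such that
\begin{align}
c_{v-e_i}&=\frac{\rho_+}{x_i-\kappa}+\frac{\rho_-}{x_i+\kappa},\nonumber\\
c_{v-2e_i}&=\frac1{\{Q\}^2}\Big(\frac{\rho_-\rho_-'}{h+2}-\frac{\rho_+\rho_+'}{h-2}\Big)
+\frac{\rho_+\rho_-'-\rho_-\rho_+'}{\{q\}\{y_i\}}+\frac{a+bh}{h^2-\kappa^2},\label{G}
\end{align}
where $\rho_\pm'=T_i^{-1}(\rho_\pm)$, $y_i=z_i/Q$ and $h=y_i+y_i^{-1}$.
\end{lemma}
\begin{proof}
The first formula follows from Lemma \ref{ricc}. Over $K^\tau$, write $c_{v-e_i}=f(z_i)$ and $c_{v-2e_i}=G(y_i)$. Let $f'$ be $f$ with $\rho_\pm$ replaced by $\rho'_\pm$. With $w=Qz_i$, the recurrence is
\begin{multline*}
\kappa\{Q^3w\}G(qw)-\kappa^2\{w\}G(w)+\kappa\{w/Q^3\}G(w/q)\\
=\{w\}\big(f(Qw)f'(Qw)-\beta f(w/Q)f'(Qw)+f(w/Q)f'(w/Q)\big).
\end{multline*}
Substitution shows that the terms of \eqref{G} containing $\rho_\pm$ form a solution. The homogeneous solutions are given by Lemma \ref{ricc}.
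\end{proof}

We call a sign $\eta=\pm1$ \emph{active} for $i$ if $\rho_\eta\neq0$. By \eqref{same} and \eqref{G}, this means that the $\Pi_\sigma$ have a double pole along $y_i=\eta$. If $\eta$ is not active, they have no pole there. Thus an operator with $c_v=1$ is nondegenerate exactly when every $i$ has an active sign. From now on $L$ is assumed to be nondegenerate.

\begin{lemma}\label{res}
Let $\eta$ be active for $i$, and put $F=X_{v-e_i}$ and $J=F^{-1}X$. If $\varepsilon_i=0$, then
\[
X_\varepsilon,\qquad X_{\varepsilon+e_i}J^{-1},\qquad -JX_{\varepsilon-e_i}
\]
have at most simple poles along $z_i=\eta/Q$, with the same residue. This residue is non-zero if $\varepsilon+e_i$ is a corner.
\end{lemma}
\begin{proof}
The statement is gauge invariant, so we may assume that $c_v$ has order zero on all $i$-planes. Put $C_e=\sum_{\varepsilon_i=e}X_\varepsilon$. By \eqref{same}, $C_1$ is regular on all $i$-planes. For $j\neq i$, relation \eqref{rel} gives $\cS_j(C_1,C_1,C_1)=0$ and
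\begin{equation}\label{three}
\cS_j(C_0,C_1,C_1)+\cS_j(C_1,C_0,C_1)+\cS_j(C_1,C_1,C_0)=0.
\end{equation}

Let $U=C_0-FX^{-1}C_1$, which has no term in $T^{v-e_i}$. Suppose that $C_0$ is regular along $z_i=qa$ and $z_i=q^2a$. Then the last two terms of \eqref{three} are regular along $z_i=a$. As $FX^{-1}$ commutes with $x_j$, the same holds for $\cS_j(U,C_1,C_1)$. It follows that $U$ is regular along $z_i=a$. Otherwise, take a maximal $\varepsilon$ for which its coefficient is singular, and $j\neq i$ with $\varepsilon_j\neq1$. The coefficient of $T^{2v+\varepsilon}$ in $\cS_j(U,C_1,C_1)$ would then be singular.

On the $i$-planes, $F$ has poles only at $z_i=\pm Q^{\pm1}$. Descending induction on $k$ therefore shows that $C_0$ is regular along $z_i=\eta Qq^k$ for $k\geq1$, and that
\[
C_0-FX^{-1}C_1\ \text{ is regular along }z_i=\eta Q.
\]
The same argument with the third term of \eqref{three} and ascending induction shows that $C_0-C_1X^{-1}F$ is regular along $z_i=\eta/Q$. Applying the displayed statement to $r_i(L)$, we see that $C_0-FX_{v-2e_i}^{-1}C_{-1}$ is regular there as well. By \eqref{G}, the function $F^{-1}XX_{v-2e_i}F^{-1}$ equals $-1$ on this plane. This gives the equality of the residues. The last claim follows from \eqref{same}.
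\end{proof}

In particular, all reflections of $L$ are nondegenerate. The results obtained at $v$ thus hold at every corner.

Let us restate Lemma \ref{res} in midpoint coordinates. Remove from $c_{\varepsilon\pm e_i}$ the power of $y_i-\eta$ prescribed by \eqref{same}, and let $\bar c_{\varepsilon\pm e_i}$ be the restriction to $y_i=\eta$. Then there is a rational function $\chi_i$ of the other variables such that
\begin{equation}\label{chi}
\bar c_{\varepsilon+e_i}=\chi_i(Q^{-\varepsilon}y)\,\chi_i(Q^\varepsilon y)\,\bar c_{\varepsilon-e_i},\qquad
\operatorname*{Res}_{z_i=\eta/Q}c_\varepsilon=\mathrm{const}\cdot\frac{\bar c_{\varepsilon+e_i}}{\chi_i(Q^\varepsilon y)}
\end{equation}
whenever $\varepsilon_i=0$. The constant does not depend on $\varepsilon$. Using the first identity for $\varepsilon$ and $-\varepsilon$, we get
\begin{equation}\label{match}
\Pi_\sigma/\Pi_{r_i\sigma}=1\quad\text{on }y_i=\eta.
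\end{equation}
We will also use that a rational function $\chi$ is a monomial as soon as $\chi\,T^\lambda(\chi)$ is one for some $\lambda$. This is seen by inspecting its zeros and poles.

\subsection{Factorization of the coefficients}
An \emph{orientation} is a choice of one vector from each pair $\pm\omega$ of primitive vectors.

\begin{proposition}\label{walls}
There is a finitely supported integer function $\varphi$ on the set of walls with the following property. For each orientation there is a gauge in which
\[
c_\varepsilon=b_\varepsilon W_\varepsilon,\qquad
W_\varepsilon=\prod_{\substack{H:\,y^\omega=a\\ \omega\cdot\varepsilon>0}}\st{y^\omega/a}{\omega\cdot\varepsilon}^{\,\varphi(H)}.
\]
Here $b_\sigma$ is a monomial for each corner $\sigma$, and $b_\varepsilon$ has poles only on $i$-planes with $\varepsilon_i=0$. All poles of $c_\varepsilon$ lie on $i$-planes, $i\in[d]$.
\end{proposition}
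\begin{proof}
The gauge can be adjusted on each $\Z^d$-orbit $O$ of divisors separately. Suppose first that $O$ does not consist of binomial divisors. Choose a corner $\sigma$ such that $T^\sigma$ moves the members of $O$, and a gauge in which $c_\sigma$ has no zeros or poles on $O$. By Lemma \ref{reg}, no $c_\varepsilon$ has a pole on $O$. By the proof of Lemma \ref{normal}, the orders of each corner coefficient on $O$ add up to zero. So they all vanish.

Now let $O$ consist of divisors $z^\omega=\mathrm{const}$, with $\omega$ oriented. The same proof shows that $c_\sigma$ has no zeros or poles on $O$ if $\omega\cdot\sigma=0$. For $\omega\cdot\sigma<0$, let $n_\sigma$ be the total order of $c_\sigma$ on $O$ divided by $|\omega\cdot\sigma|$. For two such corners, $n_{\sigma'}-n_\sigma$ is gauge invariant. It is non-negative by Lemmas \ref{reg} and \ref{normal} at $\sigma$, and hence zero by symmetry. So there is one gauge in which no $c_\sigma$ with $\omega\cdot\sigma<0$ has zeros or poles on $O$. This is the gauge we choose.

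There is a second gauge with the same property for $\omega\cdot\sigma>0$. On $O$ the two differ by factors $(az^\omega;q)^{\pm1}_{\omega\cdot\varepsilon}$, and these define $\varphi$. The claims about poles follow from Lemma \ref{reg} in the two gauges. Finally, up to a monomial,
\begin{equation}\label{Pi}
\Pi_\sigma=\prod_H\st{y^\omega/a}{|\omega\cdot\sigma|}^{\,\varphi(H)},
\end{equation}
so $\varphi$ does not depend on the orientation.
\end{proof}

We call $\psi=\varphi+\psi_0$ the \emph{wall system} of $L$. From now on, a wall will mean a wall with $\psi\neq0$, and its \emph{support} is that of $\omega$.

\begin{lemma}\label{count}
One has $\psi\geq0$ and
\begin{equation}\label{eight}
\sum_H\psi(H)\,\omega_i^2=8\qquad\text{for all }i\in[d].
\end{equation}
For every proper non-empty $I\subset[d]$, the support of some wall meets both $I$ and its complement.
\end{lemma}
\begin{proof}
By Lemma \ref{normal}, $\Pi_\sigma(s^\sigma y)\to1$ both for $s\to0$ and for $s\to\infty$. Comparing the two limits in \eqref{Pi} gives $\sum\varphi(H)(\omega\cdot\sigma)\omega=0$ for all $\sigma$. Hence
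\begin{equation}\label{frame}
\sum_H\varphi(H)\,\omega_i\omega_j=0\qquad\text{for all }i,j,
\end{equation}
which contains \eqref{eight}.

On coordinate walls, $\psi\geq0$ by \eqref{G}. Let $\omega$ be any other direction which occurs. The corresponding factor of $W_\sigma$ is a non-constant polynomial if $\omega\cdot\sigma>0$, so the total multiplicity in this direction is positive. By \eqref{eight}, all $|\omega_i|\leq2$, and at least one entry is $\pm1$.

If $\omega\cdot v$ is odd, there is a corner with $\omega\cdot\sigma=1$, and the regularity of $c_\sigma$ gives $\psi\geq0$ in this direction. If $\omega\cdot v$ is even, we can reflect so that $\omega\cdot v=2$ and $\omega_i=1$ for some $i$. A non-zero function $a+bx_i$ with $a,b\in K^\tau$ does not vanish on a divisor $z^\omega=\mathrm{const}$. Indeed, on the line $s\mapsto sz$ its two zeros have product $z_i^{-2}$, which is not a constant multiple of $z^{-\omega}$. Hence $b_{v-e_i}$ has no zeros in the direction $\omega$. Since $\omega\cdot(v-e_i)=1$, the regularity of $c_{v-e_i}$ gives $\psi\geq0$.

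For the last claim, let $\sigma$ be $-1$ on $I$ and $1$ elsewhere. In the gauge $c_v=1$, the function $c_\sigma(sz)$ vanishes at $s=0$ and $s=\infty$. It therefore has more poles than zeros in $\C^*$, that is,
\[
\sum_{(\omega\cdot v)(\omega\cdot\sigma)<0}\varphi(H)\,|\omega\cdot v|\,|\omega\cdot\sigma|<0.
\]
If no wall met both $I$ and its complement, this sum would vanish by \eqref{frame}.
\end{proof}

We say that a collection of walls \emph{saturates} $i$ if it accounts for the whole sum \eqref{eight}.

\section{Reconstruction of the surface}\label{S4}

\subsection{Reflection symmetry}
We call $\rho_+\rho'_--\rho_-\rho'_+$ the \emph{skew term} at $i$.

\begin{lemma}\label{skew}
\begin{enumerate}[(a)]
\item If some wall has $|\omega_i|=2$, then both signs are active for $i$. If some wall has $\omega=2e_i+e_j$, then the skew term at $i$ is non-zero.
\item If no wall has $|\omega_i|=2$, then the walls $y_i=a$ can be grouped into pairs $a,a^{-1}$.
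\end{enumerate}
\end{lemma}
\begin{proof}
Let $c_v=1$ and $G=c_{v-2e_i}$. Apart from cones, the zeros and poles of $G$ come from the directions with $0<\omega\cdot v<2\omega_i$. If the skew term vanishes, then by \eqref{G} the function $G$ is invariant under the involution which inverts $y_i$ and fixes $K^\tau$. This involution sends the direction $\omega$ to $\omega-2(\omega\cdot v)e_i$.

(a) Let $\omega_i=2$. After reflecting other variables we may assume that $\omega\cdot v\in\{2,3\}$. If the skew term vanishes, we obtain a second wall with $\omega_i=-2$ or $\omega_i=-4$ respectively. The latter contradicts \eqref{eight}, which proves the second claim. If a sign $\eta$ is inactive, then the skew term vanishes and $y_i=\eta$ is a wall. In that case the former contradicts \eqref{eight} as well.

(b) The relevant directions now have $\omega_i=\omega\cdot v=1$. Hence, up to a factor in $K^\tau$, $G$ is a function of $y_i$ whose coefficients lie in $K^\tau$ and do not involve $z_i$. If both signs are active, \eqref{G} shows that $\rho=\rho_+/\rho_-$ is such that $\rho\,T_i^{-1}(\rho)$ does not involve $z_i$. Then $T_i^2(\rho)=\rho$, so $\rho$ does not involve $z_i$. The skew term therefore vanishes in all cases. The invariance of $G$ gives the claim, including even multiplicities at $a=\pm1$.
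\end{proof}

\begin{proposition}\label{sym}
The wall system is invariant under all reflections $r_i$.
\end{proposition}
\begin{proof}
Fix $i$, and let $u=y^{\omega'}$ with $\omega'$ primitive and $\omega'_i=0$. Consider the walls $y_i^{\pm k}u^n=a$ with $k,n>0$. Their type $(k,n)$ is $(1,1)$, $(1,2)$ or $(2,1)$. Let $e_{kn}(a)$ be the multiplicity for the upper sign minus that for the lower sign. We have to show that all $e_{kn}$ vanish.

Choose $\sigma$ with $\sigma_i=1$ and $N=\omega'\cdot\sigma>0$, and put
\[
R_{kn}(w)=\prod_a\big(\st{w/a}{nN+k}\big/\st{w/a}{|nN-k|}\big)^{e_{kn}(a)}.
\]
This function determines $e_{kn}$. By \eqref{match} and \eqref{Pi}, every active $\eta$ satisfies
\begin{equation}\label{RRR}
R_{11}(\eta u)\,R_{12}(\eta u^2)\,R_{21}(u)=1.
\end{equation}
So we are done if only one type is present.

Suppose first that both signs are active. Then
\[
R_{11}(u)/R_{11}(-u)=R_{12}(-u^2)/R_{12}(u^2).
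\]
The substitution $u\mapsto-u$ inverts the left-hand side and fixes the right-hand side, so both equal $1$. Thus $R_{11}$ and $R_{12}$ are even, and by \eqref{RRR} so is $R_{21}$. This means that $e_{kn}(a)=e_{kn}(-a)$. If $e_{21}\neq0$, there are two walls of type $(2,1)$, and they saturate $i$. If $e_{12}\neq0$, two walls of type $(1,2)$ saturate an index in the support of $\omega'$. In both cases only one type is present. Otherwise \eqref{RRR} gives $e_{11}=0$.

Suppose now that only one sign is active. Type $(2,1)$ is absent by Lemma \ref{skew}. A wall of type $(1,2)$ has $|\omega_j|=2$ for some $j$. Both signs are active for $j$, so by the first case its image under $r_j$ is a wall too. These two walls saturate $j$, and type $(1,1)$ is absent.

Finally consider the walls $y_i=a$. If some wall has $|\omega_i|=2$, then it saturates $i$ together with its reflection, and there are none. Otherwise Lemma \ref{skew}(b) applies.
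\end{proof}

\subsection{Pairs of pants}
The reflections of a direction with $s$ non-zero entries give $2^{s-1}$ directions. By \eqref{eight}, the non-zero entries of $\omega$ are therefore, up to signs and order,
\begin{equation}\label{shapes}
(1),\qquad(1,1),\qquad(1,2),\qquad(1,1,1)\qquad\text{or}\qquad(1,1,1,1).
\end{equation}

Let $i\neq j$. After interchanging $i$ and $j$ if necessary, the walls with support $\{i,j\}$ are
\[
y_iy_j^{\pm n}=a,\qquad a\in\cA.
\]
Here $n\in\{1,2\}$, the multiset $\cA$ is stable under inversion and may be empty, and $|\cA|=1$ if $n=2$. Orient these walls by $\omega_i=1$. Orient each wall whose support is not contained in $\{i,j\}$ by making its first non-zero entry outside $\{i,j\}$ positive. Let $\eta$ and $\eta'$ be active for $i$ and $j$ respectively, and put $P(u)=\prod_{a\in\cA}(1-\eta u^n/a)$.

\begin{lemma}\label{parity}
In the gauge of Proposition \ref{walls}, up to constants, $\chi_j=y^\nu$ and $\chi_i=y^{\nu'}P(y_j)$ for integer vectors $\nu,\nu'$. They satisfy
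\begin{equation}\label{cross}
\prod_{a\in\cA}\Big(-\frac{\eta}{a}\Big(\frac{\eta'}{Q}\Big)^n\Big)=q^{\nu'_j-\nu_i}.
\end{equation}
Consequently, if $n=1$, then $\cA$ splits into pairs $t,t^{-1}$. If $n=2$, then $\cA=\{-\eta\}$.
\end{lemma}
\begin{proof}
We use the subscript $(e,e')$ for the vector with $\varepsilon_i=e$, $\varepsilon_j=e'$ and all other entries equal to $1$. The coordinate walls in $y_i$ and $y_j$ only affect the constants in \eqref{chi}, and we omit them from $W_\varepsilon$.

By Proposition \ref{sym}, $r_j$ interchanges $W_{(e,1)}$ and $W_{(e,-1)}$. So \eqref{chi} for $j$ with $e=1$ shows that $\chi_j$ is a monomial. It then gives
\begin{equation}\label{bb}
b_{(e,1)}=k\,y^{2\nu}\,b_{(e,-1)}\quad\text{on }y_j=\eta',\qquad e=0,1,
\end{equation}
with a single constant $k$. In the same way, on $y_i=\eta$ we have $W_{(1,1)}/W_{(-1,1)}=P(y_j/Q)P(Qy_j)$. Hence $\chi_i/P(y_j)$ is a monomial.

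Let $R_\pm$ be the residue of $b_{(0,\pm1)}$ at $z_i=\eta/Q$. On this plane, the walls with support $\{i,j\}$ contribute $P(Qy_j^{\pm1})$ to $W_{(1,\pm1)}/W_{(0,\pm1)}$. The other walls give contributions which are finite, non-zero and equal for the two signs at $y_j=\eta'$. With $u=y_j/Q$ we have $P(u)/P(1/u)=\prod_a(-\eta u^n/a)$. The second identity in \eqref{chi} therefore shows that $R_\pm$ do not vanish identically on $y_j=\eta'$, and that there
\[
\frac{R_+}{R_-}=\frac{b_{(1,1)}}{b_{(1,-1)}}\bigg|_{y_i=\eta}q^{-\nu'_j}\prod_{a\in\cA}\Big(-\frac{\eta}{a}\Big(\frac{\eta'}{Q}\Big)^n\Big).
\]
On the other hand, $(x_i^2-\kappa^2)b_{(0,\pm1)}$ are Laurent polynomials, so we may take residues in \eqref{bb}. This gives $R_+/R_-=q^{-\nu_i}\,(b_{(1,1)}/b_{(1,-1)})|_{y_i=\eta}$, and \eqref{cross} follows.

Now $\prod a=\pm1$, and $Q$ is not a root of unity. For $n=1$, \eqref{cross} forces $|\cA|$ to be even and $\prod a=1$. So $1$ and $-1$ both have even multiplicity in $\cA$. For $n=2$ it forces $-\eta/a=1$.
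\end{proof}

\begin{proposition}\label{pants}
After sign changes and a permutation of the variables, either $\psi=\psi_\Sigma$ for a marked surface $\Sigma$, or $\psi$ is one of the following exceptional systems:
\begin{enumerate}[\rm(E1)]
\item $d=3$, with walls $y_1y_2^{\pm1}y_3^{\pm1}=t^{\pm1}$;
\item $d=3$, with walls $y_1y_j^{\pm2}=1$ for $j=2,3$, $\ y_1=1$ twice, and $y_1=t^{\pm1}$;
\item $d=4$, with walls $y_1y_2^{\pm1}y_3^{\pm1}y_4^{\pm1}=1$;
\item $d=4$, with walls $y_1y_j^{\pm2}=1$ for $j=2,3,4$, and $y_1=1$ twice.
\end{enumerate}
\end{proposition}
\begin{proof}
We go through \eqref{shapes}. By Lemma \ref{count}, a collection of walls which saturates all indices it involves is the whole system.

Walls of shape $(1,1,1,1)$ saturate their support, which gives (E3). Walls of shape $(1,1,1)$ with a given support have one or two right-hand sides. If there are two, they are either $t^{\pm1}$, which gives (E1), or $1$ and $-1$. Outside (E1), these walls thus form groups \eqref{pw} with right-hand side $\pm1$.

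Next consider walls $y_iy_j^{\pm2}=a$. By Lemma \ref{parity}, $-a$ is the only active sign for $i$. Hence $y_i=a$ is a wall of multiplicity at least two, and $a$ depends only on $i$. If two or three indices $j$ occur for the same $i$, then \eqref{eight} leaves only (E2) and (E4). Otherwise these four walls form a group \eqref{pw} with labels $y_i,y_j,y_j$ and right-hand side $a$.

By Lemma \ref{parity}, the walls of shape $(1,1)$ form groups \eqref{pw} with labels $y_i,y_j,t$. Each occurrence of the label $y_i$ in a group contributes $4$ to \eqref{eight}, and by connectedness there is at least one occurrence. So either no walls $y_i=a$ remain, or four remain. In the latter case they form two inverse pairs by Lemma \ref{skew}(b), and hence a group with labels $y_i,t,t'$.

Every label $y_i$ now occurs exactly twice. Take one pair of pants for each group and glue along equal labels $y_i$. The resulting surface is connected by Lemma \ref{count}. The substitution $z_i\mapsto-z_i$ changes the right-hand sides on both sides of $\alpha_i$, and a sign can be absorbed in a boundary parameter. So all right-hand sides can be made $1$, with at most one exception if the surface is closed.
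\end{proof}

\subsection{The classification}
We first show that the walls determine $L$ up to finitely many choices.

\begin{proposition}\label{rigid}
Let $L$ and $\tilde L$ be nondegenerate Leonard operators with the same wall system. After a gauge transformation and a sign change of $L$, they have the same corner coefficients. Then $\rho_\eta=\pm\tilde\rho_\eta$ for every $i$ and $\eta$.
\end{proposition}
\begin{proof}
By Proposition \ref{walls} we may assume that $c_\sigma/\tilde c_\sigma=k_\sigma y^{\mu(\sigma)}$ with constants $k_\sigma$. Lemma \ref{normal} gives $\Pi_\sigma=\tilde\Pi_\sigma$, so $\mu(-\sigma)=-\mu(\sigma)$ and $k_\sigma k_{-\sigma}=1$.

Fix an active sign for each $i$. By \eqref{chi}, $\chi_i/\tilde\chi_i$ is a monomial. Let $B_{ij}$ be its exponent in $y_j$. Then
\[
\mu_j(\sigma)-\mu_j(r_i\sigma)=2B_{ij}\sigma_i\qquad(j\neq i).
\]
Comparing \eqref{cross} for $L$ and $\tilde L$ gives $B_{ij}=B_{ji}$. The function $\mu_j(\sigma)-\sum_{i\neq j}B_{ij}\sigma_i$ is odd and depends only on $\sigma_j$. Hence $\mu(\sigma)=B\sigma$ for a symmetric integer matrix $B$, and a gauge transformation makes $\mu=0$.

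By \eqref{chi}, the ratio $k_\sigma/k_{r_i\sigma}$ is now the same for all $\sigma$ with $\sigma_i=1$. A gauge transformation $u_\lambda=t^\lambda$ makes all $k_\sigma$ equal, and their common value is $\pm1$. This proves the first claim. By \eqref{G}, the quotient $\rho=\rho_\eta/\tilde\rho_\eta$ for an active sign satisfies $\rho\,T_i^{-1}(\rho)=1$, so $\rho=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{pants} we may assume that $\psi=\psi_\Sigma$. We will use multicurves which meet every $\alpha_i$ twice. In such a multicurve, any two cuffs of a pair of pants which are not in $\partial\Sigma$ are joined by an arc.

\emph{Step 1: a multicurve with the same leading coefficients.} If two different components of such a multicurve cross the same $\alpha_i$, a half twist along $\alpha_i$ merges them. Since $\Sigma$ is connected, we arrive at a connected curve $\gamma_0$, which is a Leonard operator. By Proposition \ref{curves}, its coefficient $c_v$ can be gauged to $1$, and its function $\Pi_v$ has the same zeros and poles as that of $L$. So $\gamma_0$ is nondegenerate. Its wall system agrees with $\psi$ when $\omega\cdot v\neq0$, and hence everywhere by Proposition \ref{sym}.

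By Proposition \ref{rigid}, we may assume that $L$ and $\gamma_0$ have the same corner coefficients, and the same $\rho_\pm$ up to signs. Both signs at $i$ are changed by $T_i\mapsto-T_i$ followed by $L\mapsto-L$. So only the relative sign at each $i$ matters.

If the same pair of pants lies on both sides of $\alpha_i$, the skew term at $i$ is non-zero by Lemma \ref{skew}(a). By \eqref{G} it is the same for $L$ and $\gamma_0$, so the relative signs agree.

For the other $i$ we use half twists. Apply \eqref{skein} with $\gamma=\alpha_i$. A half twist multiplies $c_\varepsilon$ by $-y_i^{-\varepsilon_i}$ if $\varepsilon_i=\pm1$, which is a gauge transformation. If $\varepsilon_i=0$, it replaces $c_\varepsilon$ by $-(x_ic_\varepsilon+\delta_\varepsilon)/\kappa$, where $\delta_\varepsilon$ is regular on the $i$-planes. Thus it changes the relative sign at $i$, and no other.

We obtain a multicurve $\Gamma$ such that, after a gauge transformation and a sign change, $L$ agrees with $\Gamma$ on the lines $v-\N e_i$. Let $\gamma_1,\dots,\gamma_r$ be its components. Each of them meets at least two of the $\alpha_i$. Indeed, a component meeting only $\alpha_i$ would require the same pair of pants on both sides of $\alpha_i$. We have not twisted along such curves, so it would be a component of $\gamma_0$.

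\emph{Step 2: a formal solution.} We work with series over $K'$ supported in finite unions of sets $\lambda-\N^d$, with $\lambda\in\frac12\Z^d$. The commuting operators $\gamma_k$ are invertible in this ring. Define $\xi_k=\gamma_k-\gamma_k^{-1}-\cdots$ by $\gamma_k=\xi_k+\xi_k^{-1}$, and put $\Xi=\xi_1\cdots\xi_r$.

Let $a$ and $b$ denote left and right multiplication by $\xi_k$. The polynomial in \eqref{quad} factors as
\[
\prod_{p=Q^{\pm m}}(a-pb)\big(1-(pab)^{-1}\big),
\]
and $\ell-r$ is the corresponding factor with $p=1$. The operators $1-(pab)^{-1}$ are injective, since they preserve leading terms. Consequently $x_i$ is a sum of joint eigenvectors for conjugation by the $\xi_k$. The eigenvalues for $\xi_k$ lie in $\{1\}$, $\{Q^{\pm1}\}$ or $\{1,q^{\pm1}\}$, according as $\gamma_k$ meets $\alpha_i$ in $0$, $1$ or $2$ points.

The eigenvalues for $\Xi$ thus lie in $\{1,q^{\pm1}\}$. By the same factorization, $\Xi+\Xi^{-1}$ satisfies \eqref{rel}. It agrees with $\Gamma$ on the lines $v-\N e_i$, because each $\gamma_k$ meets at least two of the $\alpha_i$. Corollary \ref{unique} gives
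\[
L=\Xi+\Xi^{-1}.
\]

\emph{Step 3: finiteness.} The \emph{$i$-width} of a finite non-zero operator is the difference between its largest and smallest exponent of $T_i$. It is additive under products.

Let $I$ be the set of $i$ such that $\gamma_1$ meets $\alpha_i$, and number the components so that $I$ is minimal under inclusion. Suppose that $I\neq[d]$. Then every other component meets some $\alpha_j$ with $j\notin I$. Otherwise two components would account for all crossings with the $\alpha_i$, $i\in I$, and for no others, contrary to the connectedness of $\Sigma$.

Take the parts of highest total degree in the $T_j$, $j\notin I$. We get $L_I=\xi_1G$, where $L_I$ and $G$ are the highest parts of $L$ and $\gamma_2\cdots\gamma_r$. Hence
\[
M=\xi_1^{-1}G=\gamma_1G-L_I
\]
is finite, and $L_IM=G^2$. For $i\in I$, the $i$-width of $L_I$ is $2$ and that of $G$ is at most $1$. So all widths of $M$ vanish, and $M$ is a single term. Then $\xi_1=GM^{-1}$ and $\xi_1^{-1}=\gamma_1-\xi_1$ are both finite, so they have width zero. This contradicts $L_I=\xi_1G$.

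Thus every component meets every $\alpha_i$, and $r\leq2$. If $r=1$, we are in case (i). If $r=2$, each component meets each $\alpha_i$ once, so $\Sigma$ is a torus with $d$ holes. The operator $M=\xi_1\xi_2^{-1}+\xi_2\xi_1^{-1}=\gamma_1\gamma_2-L$ is finite and satisfies
\[
LM=\gamma_1^2+\gamma_2^2-4.
\]
Comparing widths shows that $M$ is a function. It commutes with $\gamma_1$, so it is invariant under all $T^{\sigma/2}$, and hence constant.

The curves $\gamma_1$ and $\gamma_2$ differ by $n_i$ Dehn twists along each $\alpha_i$. By \eqref{skein}, the ratio of their leading terms is $kz^{\pm n}$ for a constant $k$, so $M=kz^{\pm n}+k^{-1}z^{\mp n}$. Therefore $n=0$, $\gamma_1=\gamma_2$ and $L=\gamma_1^2-2$.

\emph{Step 4: the converse.} We saw in Section \ref{S2} that the operators in (i) and (ii) are Leonard operators. By Proposition \ref{curves} and Lemma \ref{edge}, they are nondegenerate unless $\psi_\Sigma$ contains both $y_i=1$ and $y_i=-1$ for some $i$. For generic boundary parameters this requires a one-holed torus on both sides of $\alpha_i$, and hence $d=3$.
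\end{proof}

\subsection{Connection with the higher rank Askey-Wilson algebra}
The surface in Theorem \ref{main} can be read off from the single function $\Pi_v$. If its walls form $p$ groups \eqref{pw}, the genus is $d+1-p$.

By \cite[Theorem 1.1]{CL}, the algebra $AW(n)$ of \cite{DDV} is isomorphic to the skein algebra of the sphere with $n+1$ holes. The element $-\Lambda_A$ corresponds to a standard curve around the holes in $A$, and the isomorphism respects the braid group action. For a complex value of $Q$, we let $AW(n)_Q$ denote the specialization of this skein algebra. Every simple closed curve on the sphere is a braid group image of a standard one, so we obtain the following.

\begin{corollary}
Let $L$ be a nondegenerate Leonard operator whose walls form $d+1$ groups \eqref{pw}. Then, after a gauge transformation, there is a representation of $AW(d+2)_Q$ by difference operators in which $x_1,\dots,x_d$ and $L$ are, up to signs, braid group images of intermediate Casimir elements.
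\end{corollary}

In every genus, $L$ commutes with the operators of all curves disjoint from $\gamma$. These symmetries are not part of the definition of a Leonard operator. They are a consequence of \eqref{TD}.

\section*{Conclusions}
We have shown that in at least five variables the tridiagonal relations characterize simple closed curves on surfaces. The higher rank Askey-Wilson algebra is the genus zero case of this classification.

Three questions remain open. The first concerns the exceptional systems. By Proposition \ref{rigid} and Corollary \ref{unique}, each carries at most $2^d$ nondegenerate Leonard operators up to gauge and sign, but we have not determined which of these exist. For $t=1$, (E1) and (E2) belong to the closed surface of genus two, and we expect general $t$ to correspond to the deformation of Arthamonov and Shakirov \cite{AS}. The systems (E3) and (E4) belong to no surface. The second question is whether the rationality of the coefficients can be derived from \eqref{TD}, as it can for $d=1$ up to gauge. The third is the extension to degenerate operators and to the other lattices of the Askey scheme.

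\section*{Appendix A: Expressions for the curve operators}
We derive Proposition \ref{curves} from the fusion rules of \cite{MV}, following \cite{MP,DS,AKS}. Let $Q^{1/2}$ first be an indeterminate. In this appendix $[n]$ stands for $\{Q^n\}/\{Q\}$.

Let the dual graph of the pants decomposition have one leg for each boundary component. The skein algebra acts on the skein module of the corresponding handlebody, which has a basis $\phi_n$ of admissible colourings of this graph. Put $z_i=Q^{n_i+1}$, and $t=Q^{a+1}$ for a leg of colour $a$. Then $\alpha_i\phi_n=-x_i\phi_n$. A multicurve acts by
\[
\Gamma\phi_n=\sum_\lambda c_\lambda\,\phi_{n+2\lambda},
\]
and $c_\lambda$ is computed by fusing its strands into the graph one at a time.
\begin{itemize}
\item A strand along an edge of colour $n$ changes it to $n+1$ with factor $1$, or to $n-1$ with factor $-[n]/[n+1]$.
\item Each half turn of the strand around the edge contributes a constant times $Q^{\pm n/2}$.
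\item At a vertex with colours $a,b,c$, a strand passing from $a$ to $b$ contributes
\[
1,\qquad\frac{[\frac{b+c-a}2]}{[b]},\qquad-\frac{[\frac{a+b+c}2+1][\frac{a+b-c}2]}{[a][b]},
\]
if the new colours are $(a+1,b+1)$, $(a+1,b-1)$ or $(a-1,b-1)$ respectively.
\item Up to framing and mirror image, an arc turning around an edge of colour $a$ equals $Q^a$ times a trivial arc, plus $Q^{-1}\{Q^a\}$ times the term in which this colour changes to $a-1$ and back.
\end{itemize}

In the last rule, $\{Q^a\}$ cancels the denominator $[a]$. So the only denominators are constants $\{Q\}$ and factors $[n_i+k]$ with $m_i>0$. The formulas hold on a Zariski dense set of colourings. Hence $\Gamma\mapsto\sum c_\lambda T^\lambda$ respects products, for a suitable order of stacking, and $Q^{1/2}$ and the $t^{1/2}$ can be specialized. This gives (a).

Let $m=2v$, and rescale $\phi_n$ by $Q^{(a+b+c)^2/8}$ for each vertex. Each vertex factor then becomes $Q^{(a+b+c)/2}$ times a rational function of $z$ and $t$. At a vertex without legs there are three such factors, and the two strands lie on opposite sides of each edge. At the other vertices the number of factors is even, and the two strands lie on the same side. The half turns therefore cancel the square roots, and $\Gamma\in\cD$.

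Each corner coefficient is a single product of the factors above, and so is non-zero. The only factors of $c_v$ which are not monomials come from vertices with two legs. In $\Pi_v$, an edge whose colour drops from $n$ to $n-2$ has $y_i=Q^n$ and contributes $1/([n+1][n]^2[n-1])$. This accounts for $\psi_0$. The numerators at a vertex give the factors belonging to the walls \eqref{pw}. This proves (b).

In the twisted case, let $\alpha_1$ be a cuff of the distinguished pair of pants. Add a parallel copy $\alpha_1'$ on that side, remove a disc between the two, and specialize to $t=-Q$ and $z_1'=-z_1$. At the new vertex, every move which changes $n_1-n_1'$ or lowers the colour $a$ of the leg has a numerator $[\frac{a\pm(n_1-n_1')}2]$, which now vanishes. So the operators restrict to this locus, with $T_1T_1'$ acting as $T_1$. Moreover, an arc around the new hole acts as a multiple of a trivial arc, so (a) still holds.Multicurves with $m=2v$ are drawn with both strands on the same side of the hole. The walls $y_1y_1't^{\pm1}=1$ cancel the poles belonging to $\alpha_1'$. The substitution $y_1'=-y_1$ changes the sign in \eqref{pw} for the distinguished pair of pants. This gives (b) in the twisted case.

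\end{document}
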